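\documentclass[3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\gldim}{\operatorname{gl.dim.}}
\newcommand{\repdim}{\operatorname{rep.dim.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

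\begin{frontmatter}
\title{A Short Proof that Selfinjective Algebras of Wild Tilted Type\\ Have Representation Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assem, Skowro\'nski and Trepode that selfinjective algebras of wild tilted type have representation dimension three. The approximations it needs are shifts of projective resolutions over one hereditary algebra. The argument also covers the euclidean type, and it produces an Auslander generator made of the projective modules and of cosyzygies of the modules on a single slice.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The aim of this paper is to compute the representation dimension of a class of selfinjective algebras without any knowledge of their Auslander-Reiten quivers. Auslander introduced this invariant in \cite{A} and showed that it is at most two exactly for the representation-finite algebras. It is always finite \cite{I} and can be arbitrarily large \cite{R}. The value three has attracted most attention, partly because it forces the finitistic dimension to be finite \cite{IT}. Three is an upper bound for tilted algebras \cite{APT}, for iterated tilted algebras \cite{CHU} and their trivial extensions \cite{CP}, and for selfinjective algebras of euclidean type \cite{AST1}. The recent preprint \cite{CCWX} obtains the same bound for all tame algebras.

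The algebras which concern us are wild. They are the selfinjective algebras of \emph{wild tilted type} of \cite{EKS}, that is, the orbit algebras $\hat B/G$, where $\hat B$ is the repetitive category of an algebra $B$ tilted from a wild hereditary algebra $H$, and $G$ is an admissible infinite cyclic group of automorphisms of $\hat B$. The wild case of the following statement is the main theorem of Assem, Skowro\'nski and Trepode in \cite{AST2}. The euclidean case is that of \cite{AST1}.

\begin{thmA}
Every connected selfinjective algebra of wild or euclidean tilted type has representation dimension three.
\end{thmA}

The proof in \cite{AST2}, the only one we know for the wild case, starts from the description of the Auslander-Reiten quiver of $\hat B$ given in \cite{EKS}. It constructs approximations over certain finite parts of $\hat B$, the wild quasiserial algebras, and glues these parts, using two propositions of \cite{AST1}. It then passes to $\hat B/G$ by the density theorem of Dowbor and Skowro\'nski \cite{DS}.

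Our proof uses none of these results. By Happel's theorem, the stable category of $\hat B$ is the derived category of $H$, so each indecomposable object is an $H$-module placed in some degree. From each $G$-orbit we select \emph{the first member of nonnegative degree}. A comparison of degrees shows that its projective resolution over $H$ is the required approximation. Density is not needed, because a global dimension can be read off the simple modules. Like the original proof, ours exhibits an Auslander generator, see 5.1.

Several ingredients have precedents. Coelho, Happel and Unger \cite{CHU} use the derived category of $H$ to construct Auslander generators, and Lv and Zhang \cite{LZ} use the cosyzygies of the projective $H$-modules for replicated algebras. Darp\"o and Iyama \cite{DI} obtain cluster tilting modules over $\hat B/G$ by pushing down orbit representatives of a $G$-stable subcategory of the derived category, and we follow the same pattern. Lemma 4.1 combines standard arguments on coverings \cite{G} and graded algebras \cite{GG}. What we believe to be new is the choice of representatives in section 3, which handles an arbitrary $G$ without describing its generator.

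As in \cite{AST2}, Theorem A and a theorem of Skowro\'nski and Yamagata \cite{SY1} give the second result of that paper.

\begin{thmB}
A connected nonsimple selfinjective algebra with an acyclic generalised standard Auslander-Reiten component has representation dimension three.
\end{thmB}

The paper is organised as follows. Section 2 lists the classical facts we use. Section 3 constructs the approximations over $\hat B$, and section 4 provides the passage to the orbit algebra. The theorems are proved in section 5, and section 6 contains two examples.

\section{Preliminaries}

\subsection{Notation}

We fix an algebraically closed field $\kk$ and write $\D=\Hom_\kk(-,\kk)$. Algebras and their right modules are finite dimensional, and $\mod A$ is the category of $A$-modules. For an object $M$, we denote by $\add M$ the class of direct summands of finite direct sums of copies of $M$. We write $\rad(X,Y)$ for the space of radical morphisms from $X$ to $Y$. We shall use the Harada--Sai lemma \cite[VI.1]{ARS}: a composition of $2^b-1$ nonisomorphisms between indecomposable modules of length at most $b$ is zero.

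\subsection{Representation dimension}

For a nonsemisimple algebra $A$, the number $\repdim A$ is the least value of $\gldim\End_A N$, as $N$ runs through the generator-cogenerators of $\mod A$. A module $N$ attaining it is an \emph{Auslander generator}. If $A$ is selfinjective, every module with $A$ as a direct summand is a generator-cogenerator. If $A$ is representation-infinite, then $\repdim A\ge3$, see \cite{A}.

\subsection{Orbit algebras}

From now on, $H$ is a basic connected hereditary algebra, $T$ is a multiplicity-free tilting $H$-module, and $B=\End_H T$. The tilted algebra $B$ is of wild or euclidean type exactly when $H$ is representation-infinite. Its repetitive category $\hat B$ is locally bounded and selfinjective \cite{HW}. Let $G$ be an infinite cyclic group of automorphisms of $\hat B$ which is \emph{admissible}, that is, acts freely on the objects with finitely many orbits. Then $A=\hat B/G$ is a selfinjective algebra, said to be of \emph{tilted type}.

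Each $h\in G$ induces an exact automorphism $X\mapsto hX$ of the category $\mod\hat B$ of finite dimensional $\hat B$-modules. Supports are finite and $G$ acts freely on objects. So, given modules $X$ and $Y$, the supports of $hX$ and $Y$ are disjoint for all but finitely many $h$. Since $G$ is torsion-free, it follows that $hX\not\cong X$ whenever $X\ne0$ and $h\ne1$.

We need only the formal properties of the push-down functor $F:\mod\hat B\to\mod A$, see \cite[3.2]{BG} and \cite[section 3]{G}. It is exact, and $F(hX)$ is canonically identified with $FX$. It preserves projectives. More precisely, let $P$ be the direct sum of one indecomposable projective $\hat B$-module from each $G$-orbit; then $FP\cong A$. Finally, $F$ induces natural isomorphisms
\begin{equation}\label{cover}
\bigoplus_{h\in G}\Hom_{\hat B}(hX,Y)\;\cong\;\Hom_A(FX,FY).
\end{equation}

\subsection{The stable category}

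Let $\cD$ be the stable category of $\mod\hat B$. It is triangulated with shift $[1]=\Omega^{-1}$, and each short exact sequence induces a triangle. We represent its objects by modules without nonzero projective summands. The group $G$ acts on $\cD$, and $h(X[1])\cong(hX)[1]$. Happel's theorems \cite[II.4.9, III.2.10]{H} give triangle equivalences
\[ D^b(\mod H)\;\simeq\;D^b(\mod B)\;\simeq\;\cD .\]
We fix such an equivalence and treat it as an identification. Let $L=L_1\oplus\dots\oplus L_s$, with the $L_i$ indecomposable, be the $\hat B$-module corresponding to $H_H$. Any equivalence will do. If we take the derived Nakayama functor of $H$, followed by $\mathbf{R}\!\Hom_H(T,-)$ and by Happel's functor, then $L$ is the slice module $\Hom_H(T,\D H)=\D T$ of $B$.

Since $H$ is hereditary, each indecomposable object $X$ of $\cD$ is isomorphic to $Y[j]$ for an indecomposable $H$-module $Y$ and a unique integer $j$, see \cite[I.5.2]{H}. We call $j$ the \emph{degree} $d(X)$ of $X$. Over $H$, extension groups vanish outside degrees $0$ and $1$, and $H_H$ is a projective generator. Hence, for indecomposable objects $X$ and $X'$:
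\begin{enumerate}
\item[(D1)] if $\Hom_\cD(X,X')\ne0$, then $d(X)\le d(X')\le d(X)+1$;
\item[(D2)] $\Hom_\cD(L[j],X)\ne0$ if and only if $d(X)=j$.
\end{enumerate}

\section{Leading modules}

\subsection{Degrees along an orbit}

\begin{lemma}
The group $G$ has a generator $g$ such that, for every indecomposable $X$ in $\cD$,
\[ \lim_{n\to+\infty}d(g^nX)=+\infty\qquad\text{and}\qquad\lim_{n\to-\infty}d(g^nX)=-\infty .\]
\end{lemma}

\begin{proof}
Choose $h\in G$ such that $hL$ and $L\oplus L[-1]$ have disjoint supports. By (D2), no $d(hL_i)$ equals $0$ or $-1$. By (D1), $d(hL_i)$ and $d(hL_{i'})$ differ by at most one whenever $\Hom_\cD(L_i,L_{i'})\neq0$. Since $H$ is connected, the integers $d(hL_i)$ are either all $\ge1$ or all $\le-2$.

Let $X$ be indecomposable of degree $j$. By (D2), there is a nonzero morphism $L_i[j]\to X$ in $\cD$ for some $i$. Applying $h$ and then (D1), we get
\[ d(hL_i)\;\le\; d(hX)-d(X)\;\le\; d(hL_i)+1 .\]
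So either $h$ raises the degree of every indecomposable object, or it lowers the degree of every one. Replacing $h$ by $h^{-1}$ if necessary, we may assume that it raises them. Let $g$ be the generator of $G$ for which $h=g^r$ with $r\ge1$. Then the integer sequence $d(g^nX)$ is strictly increasing on each residue class of $n$ modulo $r$, and the statement follows.
\end{proof}

\subsection{The definition}

We fix the generator $g$ of Lemma 3.1.

\begin{definition}
An indecomposable nonprojective $\hat B$-module $X$ is \emph{leading} if
\[ d(X)\ge0\qquad\text{and}\qquad d(g^{-n}X)<0\ \text{ for all } n\ge1 .\]
\end{definition}

By Lemma 3.1, the orbit of an indecomposable nonprojective module $X$ contains exactly one leading module, namely $g^nX$ for the least $n$ with $d(g^nX)\ge0$. By the same lemma, we may define integers $m_i$ and a module $W$ by
\begin{equation}\label{W}
 m_i=-\max_{n\ge1}d(g^{-n}L_i),\qquad\qquad W=\bigoplus_{i=1}^s\ \bigoplus_{0\le j<m_i}L_i[j].
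\end{equation}
Thus $W$ is the direct sum of those $L_i[j]$ which are leading.

\subsection{Approximations}

\begin{proposition}
For each leading module $X$, there is a triangle
\[ U\xrightarrow{\ u\ }V\xrightarrow{\ v\ }X\xrightarrow{\ w\ }U[1] \]
in $\cD$ with $U,V\in\add W$, such that every morphism $g^nW\to X$ in $\cD$, for any $n\in\mathbb Z$, factors through $v$.
\end{proposition}

\begin{proof}
Write $X=Y[j]$ with $Y$ an $H$-module and $j\ge0$. The minimal projective resolution of $Y$, shifted by $j$, gives a triangle as displayed, with $U,V\in\add L[j]$.

Suppose that $Z\to Z'$ is a nonzero morphism between indecomposables of $\cD$, with $d(Z)\ge0$ and $Z'$ leading. Then $Z$ is leading too, because (D1) gives $d(g^{-n}Z)\le d(g^{-n}Z')<0$ for $n\ge1$. Now $v$ comes from a projective cover, so it is nonzero on each indecomposable summand of $V$. These summands are therefore leading. Next, $u$ comes from a monomorphism, so each indecomposable summand of $U$ has a nonzero morphism to one of $V$, and is leading as well. Hence $U,V\in\add W$.

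Let $Z$ be an indecomposable summand of $W$ and $f:g^nZ\to X$ a morphism in $\cD$. We must show that $wf=0$.
\begin{enumerate}[\indent(a)]
\item If $n>0$, then $d(g^{-n}X)<0\le d(Z)$. By (D1), $\Hom_\cD(g^nZ,X)\cong\Hom_\cD(Z,g^{-n}X)=0$.
\item If $n<0$, then $d(g^nZ)\le-1$, while the indecomposable summands of $U[1]$ have degree $j+1\ge1$. By (D1), $\Hom_\cD(g^nZ,U[1])=0$.
\item If $n=0$, we use that $Z$ is a shift of some $L_i$. By (D2), $\Hom_\cD(Z,X)=0$ when $d(Z)\ne j$, and $\Hom_\cD(Z,U[1])=0$ when $d(Z)=j$.\qedhere
\end{enumerate}
\end{proof}

\section{Passage to the orbit algebra}

\subsection{The global dimension}

The next lemma allows us to consider only those $A$-modules which are push-downs.

\begin{lemma}
Let $M$ be the direct sum of $t$ indecomposable $\hat B$-modules lying in distinct $G$-orbits, and let $\Gamma=\End_A(FM)$.
\begin{enumerate}[\indent(a)]
\item The module $FM$ has $t$ pairwise nonisomorphic indecomposable summands.
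\item If $\pd_\Gamma\Hom_A(FM,FX)\le1$ for every $\hat B$-module $X$, then $\gldim\Gamma\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cover}, $\Gamma=\bigoplus_{h\in G}\Hom_{\hat B}(hM,M)$, the product of $f:hM\to M$ and $f':h'M\to M$ being $f\circ h(f')$. So $J=\bigoplus_{h\in G}\rad(hM,M)$ is an ideal. It is nilpotent by the Harada--Sai lemma, since all the $hM$ have the same length. For $h\ne1$, the modules $hM$ and $M$ have no indecomposable summand in common, so every morphism between them is radical. Hence $\Gamma/J\cong\End_{\hat B}M/\rad(M,M)\cong\kk^t$. This shows that $J=\rad\Gamma$ and proves (a).

Choose a basis of $J$ consisting of morphisms $f_a:h_aM\to M$, where $1\le a\le r$. Let $K$ be the kernel of $(f_1,\dots,f_r):\bigoplus_a h_aM\to M$. Applying the left exact functor $\Hom_A(FM,F(-))$, and using $\sum_af_a\Gamma=J$, we obtain an exact sequence of $\Gamma$-modules
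\[ 0\longrightarrow\Hom_A(FM,FK)\longrightarrow\Gamma^r\longrightarrow\Gamma\longrightarrow\Gamma/J\longrightarrow0 .\]
Under the hypothesis of (b), this gives $\gldim\Gamma=\pd_\Gamma(\Gamma/J)\le3$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Selfinjective algebras of tilted type}

The following statement contains Theorem A.

\begin{thm}
Let $A=\hat B/G$ be as in 2.3, with $H$ representation-infinite. Then $\repdim A=3$. Moreover, with the integers $m_i$ of \eqref{W}, an Auslander generator is given by
\[ N=A\oplus\bigoplus_{i=1}^s\ \bigoplus_{0\le j<m_i}\Omega_A^{-j}(FL_i).\]
\end{thm}

\begin{proof}
Put $M=P\oplus W$, with $P$ as in 2.3, and $\Gamma=\End_A(FM)$. The indecomposable summands of $M$ lie in distinct orbits, since those of $W$ are leading and pairwise nonisomorphic. As $F$ is exact and preserves projective-injectives, $\add FM=\add N$. So $\Gamma$ and $\End_AN$ have the same global dimension.

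We check the hypothesis of Lemma 4.1(b). We may assume that $X$ is indecomposable. If $X$ is projective, then $FX\in\add FM$ and $\Hom_A(FM,FX)$ is projective. Otherwise, since $FX$ depends only on the orbit of $X$, we may assume that $X$ is leading. Take the triangle of Proposition 3.3, represent $v$ by a module homomorphism, and let $p:P'\to X$ be a projective cover. We get an exact sequence in $\mod\hat B$
\[ 0\longrightarrow U'\longrightarrow V\oplus P'\xrightarrow{\ (v\ \,p)\ }X\longrightarrow0 .\]
It induces a second triangle containing $v$, so $U'\cong U$ in $\cD$. Thus $U'$ is the direct sum of $U$ and a projective module. Consequently, $FU'$ and $F(V\oplus P')$ belong to $\add FM$.

By Proposition 3.3, each homomorphism $g^nW\to X$ is the sum of one factoring through $v$ and one factoring through a projective module. The latter factors through $p$, and so does each homomorphism $g^nP\to X$. Hence $\Hom_{\hat B}(g^nM,-)$ keeps our sequence exact for every $n$. Summing over $n$ and using \eqref{cover}, we obtain the projective resolution
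\[ 0\longrightarrow\Hom_A(FM,FU')\longrightarrow\Hom_A(FM,F(V\oplus P'))\longrightarrow\Hom_A(FM,FX)\longrightarrow0 .\]
Lemma 4.1(b) now gives $\repdim A\le\gldim\End_AN\le3$.

Finally, $\cD$ has infinitely many indecomposable objects of degree zero, because $H$ is representation-infinite. By Lemma 3.1, each orbit contains only finitely many of them. So there are infinitely many orbits, and $A$ is representation-infinite by Lemma 4.1(a). Therefore $\repdim A\ge3$.
\end{proof}

\begin{remark}
The tilting module served only to provide the equivalence in 2.4. The proof thus applies unchanged to any basic algebra $B$ derived equivalent to $H$.
\end{remark}

\subsection{Acyclic generalised standard components}

A full translation subquiver of an Auslander-Reiten quiver is \emph{generalised standard} if the infinite radical vanishes between any two of its modules. We use the following theorem of Skowro\'nski and Yamagata \cite{SY1}, in the form stated in \cite[Theorem 5.1]{SY2}. Suppose that the Auslander-Reiten quiver of a basic connected selfinjective $\kk$-algebra $\Lambda$ has an acyclic, generalised standard, right stable full translation subquiver which is closed under successors. Then $\Lambda$ is a selfinjective algebra of wild or euclidean tilted type.

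The deduction of Theorem B is the one made in \cite{AST2}.

\begin{proof}[Proof of Theorem B]
Let $\Lambda$ be the algebra, which we may take to be basic, and let $\mathcal C$ be the component. If $\mathcal C$ contains no projective module, put $\mathcal C'=\mathcal C$. Otherwise, since $\mathcal C$ is acyclic and contains only finitely many projectives, one of them, say $E$, has no projective proper successor in $\mathcal C$. In that case, let $\mathcal C'$ consist of $E/\soc E$ and its successors in $\mathcal C$. In both cases, $\mathcal C'$ is closed under successors and contains no injective module, so it is right stable. It is acyclic and generalised standard because $\mathcal C$ is. Hence $\Lambda$ is of wild or euclidean tilted type, and Theorem 5.1 applies.
\end{proof}

\section{Examples}

We compute the generator $N$ in two cases. Let $\nu$ denote the Nakayama automorphism of $\hat B$, normalised so that it induces the Nakayama functor. Then $\nu X\cong\tau X[2]$ in $\cD$, where $\tau$ is the Auslander-Reiten translation. When $H$ is representation-infinite, the objects $\tau^{-q}L_i$ with $q\ge0$ are postprojective $H$-modules, so that
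\begin{equation}\label{nu}
d(\nu^{-q}L_i)=-2q .
\end{equation}

\subsection{Example}

Let $B=\End_HT$ be of wild or euclidean type, with $s$ simple modules, and let $A=\hat B/(\nu^r)$ with $r\ge1$. By \eqref{nu}, $g=\nu^r$ and $m_i=2r$ for all $i$. Taking $L=\D T$, we find the Auslander generator
\[ A\oplus\bigoplus_{j=0}^{2r-1}\Omega_A^{-j}(\D T),\]
which has $3rs$ indecomposable summands. For the trivial extension of $B$, it is $A\oplus\D T\oplus\Omega_A^{-1}(\D T)$.

\subsection{Example}

Let $H$ be the path algebra of the quiver with two points and $c\ge3$ parallel arrows. Take $T=\D H$, so that $B\cong H$ and $L=B_B$. The category $\hat B$ has the integers as objects and arrows $x_1,\dots,x_c:i\to i-1$ for each $i$, bound by $x_ax_b=0$ and $x_a^2=x_b^2$ for $a\ne b$. The translation $g:i\mapsto i+1$ satisfies $g^2=\nu$, and
\[ A=\hat B/(g)\cong\kk[x_1,\dots,x_c]/(x_ax_b,\ x_a^2-x_b^2\mid a\ne b).\]
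Here $L_1$ is the simple module at $0$, and $L_2$ is the projective module at $1$ modulo its socle. This socle is $g^{-1}L_1$. Thus $g^{-1}L_1\cong L_2[-1]$ and $g^{-1}L_2\cong(\nu^{-1}L_1)[1]$. Together with \eqref{nu}, this gives $d(g^{-n}L_i)=-n$ for all $n\ge1$. So $m_1=m_2=1$, and the Auslander generator is $A\oplus A/\rad A\oplus A/\soc A$.

\end{document}
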